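\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eps}{\varepsilon}

\title{Zero-sum Tur\'an numbers for paths and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a graph with $m$ edges and let $k$ divide $m$. The zero-sum
Tur\'an number $ex(n,F,\Z_k)$, introduced by Bialostocki and Dierker, is the
largest size of a graph of order $n$ whose edges can be weighted by $\Z_k$ so
that no copy of $F$ has total weight zero. For forests, the pigeonhole
principle gives the bound $O(kmn)$. In this paper we prove a zero-sum
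version of the Erd\H{o}s--Gallai theorem: if $F$ is a union of disjoint paths,
then $ex(n,F,\Z_k)\le\frac12\bigl(v(F)+C\sqrt{km}\bigr)n$, where $C$ is an
absolute constant. This determines the order of magnitude for every modulus.
It also shows that the zero-sum and the ordinary Tur\'an numbers of a long
path are asymptotically equal if and only if $k=o(m)$. Furthermore, we prove
that $ex(n,F,\Z_p)=O(mn)$ for every forest $F$ and every prime $p$ dividing
$m$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, denote by
$v(G)$, $e(G)$ and $d(G)=2e(G)/v(G)$ its order, size and average degree, and by
$d_G(v)$ the degree of a vertex $v$. Denote by $P_\ell$ the path on $\ell$
vertices and by $\Z_k$ the cyclic group of order $k$. A \emph{linear forest} is
a forest whose components are paths. The forbidden forests below are nonempty
and have no isolated vertices.

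The \emph{Tur\'an number} $ex(n,F)$ is the largest size of a graph of order $n$
containing no copy of $F$. For paths and long cycles, the basic bounds were
obtained by Erd\H{o}s and Gallai in 1959.

\begin{theorem}[\cite{EG}]\label{EG}
Let $G$ be a graph of order $n$.

(1) If $\ell\ge2$ and $d(G)>\ell-2$, then $G$ contains $P_\ell$.

(2) If $\ell\ge3$ and $e(G)>\frac12(\ell-1)(n-1)$, then $G$ contains a cycle
with at least $\ell$ vertices.
\end{theorem}

Erd\H{o}s and S\'os conjectured that (1) holds for every tree of order $\ell$.
This was proved in 2026 by GPT-6 Astra; see Riordan and Scott \cite{RS} and
Wood \cite{Wood}. In another direction, Erd\H{o}s, Ginzburg and Ziv proved the
following result in 1961.

\begin{theorem}[\cite{EGZ}]\label{EGZ}
Every sequence of $2k-1$ elements of $\Z_k$ has a subsequence of $k$ terms with
sum zero.
\end{theorem}

Bialostocki and Dierker \cite{BD1,BD2} began the study of the corresponding
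Ramsey and Tur\'an problems for graphs.

\begin{definition}
Let $F$ be a graph and let $k$ divide $e(F)$. A \emph{$\Z_k$-weighted graph} is
a graph $G$ with a map $w:E(G)\to\Z_k$. A copy of $F$ in $G$ is
\emph{zero-sum} if the weights of its edges add up to $0$. Denote by
$ex(n,F,\Z_k)$ the largest size of a $\Z_k$-weighted graph of order $n$ with no
zero-sum copy of $F$.
\end{definition}

Stars and matchings, to which Theorem~\ref{EGZ} applies directly, were treated
in the early 1990s; see Caro \cite{Caro92} and the survey \cite{Caro96}. In
general, a copy of $F$ whose edges have equal weights is zero-sum, so
\begin{equation}\label{trivial}
ex(n,F)\le ex(n,F,\Z_k)\le k\cdot ex(n,F).
\end{equation}
For a path or a tree with $m$ edges and $k=m$, this leaves the order of
magnitude anywhere between $mn$ and $m^2n$. We know of no earlier result which
closes this gap, even for paths.

More is known when the host graph is complete. Katz, Lian, Malekshahian and
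Shapiro \cite{KLMS} proved that graphs of bounded degree have linear zero-sum
Ramsey numbers. Colucci and D'Emidio \cite{CD} obtained a linear bound for
forests over $\Z_p$, provided the order of the forest is at least quadratic in
the prime $p$. In a complete graph one can change the weight of a copy by
exchanging a single vertex. In the Tur\'an problem the host graph may have
large girth, and then no such exchange is possible inside a path.

Our first result removes the factor $k$ from \eqref{trivial} for all linear
forests and all moduli.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $F$ be a
linear forest with $m$ edges and let $k$ divide $m$. Then every
$\Z_k$-weighted graph $G$ with $d(G)\ge v(F)+C\sqrt{km}$ contains a zero-sum
copy of $F$. Consequently,
$$ex(n,F,\Z_k)\le\tfrac12\bigl(v(F)+C\sqrt{km}\bigr)n.$$
\end{theorem}

For paths, the term $v(F)$ is sharp and an additional term of order at least $k$
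is necessary (Corollary~\ref{paths}). For prime moduli we can treat all
forests.

\begin{theorem}\label{prime}
Let $F$ be a forest with $m$ edges and let $p$ be a prime dividing $m$. Then
every $\Z_p$-weighted graph $G$ with $d(G)\ge30000m$ contains a zero-sum copy of
$F$. Consequently, $ex(n,F,\Z_p)\le15000mn$.
\end{theorem}

Disjoint copies of $K_m$ show that Theorem~\ref{prime} is best possible up to
the constant for every tree. We have not optimized the constants.

Section 2 contains some Observations and Lemmas. Theorem~\ref{main} and its
corollaries are proved in Section 3, and Theorem~\ref{prime} is proved in
Section 4. Section 5 closes the paper with a conjecture.

\section{Observations and Lemmas}

From now on, $F$ is a forest with $m$ edges and $N$ vertices, so
$m<N\le2m$, and $k$ is a divisor of $m$. For $A\subseteq\Z_k$, let
$\St(A)=\{g:A+g=A\}$. We use Kneser's theorem.

\begin{theorem}[\cite{Kneser}]\label{Kneser}
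Let $A,B\subseteq\Z_k$ be nonempty and let $H=\St(A+B)$. Then
$|A+B|\ge|A+H|+|B+H|-|H|$.
\end{theorem}

For a prime $k=p$, this gives the Cauchy--Davenport inequality
$|A+B|\ge\min\{p,|A|+|B|-1\}$.

\subsection{Observations}

\noindent{\bf Observation 1.} Suppose that all weights of $G$ lie in a coset
$c+H$ of a subgroup $H$ of $\Z_k$. Since $mc=0$, subtracting $c$ from every
weight does not change the weight of any copy of $F$. So we may regard $G$ as a
$\Z_{|H|}$-weighted graph with the same zero-sum copies of $F$.

\medskip
Call a connected graph \emph{balanced} if none of its subgraphs has larger
average degree.

\medskip
\noindent{\bf Observation 2.} Every graph $G$ has a balanced subgraph $G'$ with
$d(G')\ge d(G)$. Every set $U\subseteq V(G')$ meets at least $d(G')|U|/2$ edges
of $G'$. In particular, $G'$ has minimum degree at least $d(G')/2$.

Indeed, take a connected subgraph of maximum average degree and compare it with
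$G'-U$. By greedy embedding, it follows that $G$ contains $F$ whenever
$d(G)\ge2N$.

\medskip
\noindent{\bf Observation 3.} Suppose that the edges of $G$ are labelled and that
at most $M$ labels occur at each vertex. Then the edges with some one label,
together with their ends, form a graph of average degree at least $d(G)/M$.

Indeed, these graphs have total size $e(G)$ and total order at most $Mv(G)$.

\medskip
\noindent{\bf Observation 4.} Let $A\ne B$ be subsets of $\Z_k$ with
$|\St(A)|,|\St(B)|\ge M$. Then $|A\triangle B|\ge M/3$.

To see this, put $\psi=1_A-1_B$ and fix $z\in A\triangle B$. For $h\in\St(A)$
and $h'\in\St(B)$ we have
$$\psi(z)=\psi(z+h)+\psi(z+h')-\psi(z+h+h').$$
So one of $z+h$, $z+h'$, $z+h+h'$ lies in $A\triangle B$. If $h$ and $h'$ are
chosen independently and uniformly, then each of these three events has
probability at most $|A\triangle B|/M$.

\medskip
We complete $F$ to a tree $T$ on $V(F)$ as follows. Order the components of $F$,
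choose two distinct leaves in each, and join the second leaf of each component
to the first leaf of the next. Put $\eps(e)=1$ for $e\in E(F)$ and $\eps(e)=0$
for the added edges. Then
\begin{equation}\label{eps}
\eps(e)=1\ \text{ if $e$ is pendant in $T$},\qquad
\eps(e)+\eps(e')\in\{1,2\}\ \text{ if $e,e'$ are adjacent}.
\end{equation}
If $F$ is a linear forest, then $T$ is a path.

Let $R$ be a rooted subtree of $T$, let $v\in V(G)$ and let $X\subseteq V(G)$.
Denote by $A_R(v,X)$ the set of all sums $\sum_{e\in E(R)}\eps(e)w(f(e))$, where
$f$ is an embedding of $R$ into $G$ which sends the root to $v$ and all other
vertices into $X$. This set increases with $X$, and it does not depend on
whether $v\in X$. If $0\in A_T(v,X)$, then $G$ has a zero-sum copy of $F$. The
next observation is immediate from the definition.

\medskip
\noindent{\bf Observation 5.} Let $R^+\subseteq T$ be obtained from $R$ by adding
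a new root, joined to the old root by an edge $e$. Then for every edge $uv$ of
$G$,
$$\eps(e)w(uv)+A_R(u,X\setminus\{v\})\subseteq A_{R^+}(v,X\cup\{u\}).$$

\subsection{Lemmas}

A \emph{$t$-random set} contains each vertex independently with probability $t$.
For a function $\phi$ on the subsets of $V(G)$, write
$\partial_u\phi(X)=\phi(X\cup\{u\})-\phi(X\setminus\{u\})$. We say that $u$ is
\emph{pivotal} for $\phi$ at $X$ if $\partial_u\phi(X)\ne0$. The first lemma is
an integrated form of the Margulis--Russo formula \cite{Margulis,Russo}.

\begin{lemma}\label{russo}
Let $\phi$ be a nondecreasing integer-valued function whose values lie in an
interval of length $M$. Let $t$ be uniform on a subinterval of $[0,1]$ of length
$q$, and let $X$ be $t$-random. Then $\E\sum_u\partial_u\phi(X)\le M/q$. In
particular, the expected number of pivotal vertices is at most $M/q$.
\end{lemma}

\begin{proof}
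For fixed $t$, the expectation $\E_t\phi(X)$ is multilinear in the inclusion
probabilities of the vertices. Hence
$\frac{d}{dt}\E_t\phi(X)=\E_t\sum_u\partial_u\phi(X)$. Now average over $t$.
\end{proof}

\begin{lemma}\label{greedy}
Let $G$ have minimum degree $\delta$, let $R$ have at most $L$ edges, where
$L\ge1$, and let $X$ be $t$-random with $t\delta\ge4L$. Then for every vertex
$v$,
$$\Pr\bigl(A_R(v,X)=\emptyset\bigr)\le\frac{8}{t\delta}.$$
\end{lemma}

\begin{proof}
Embed $R$ from the root outwards. To place a new vertex, test the neighbours of
the image of its parent one at a time, omitting $v$ and all vertices tested
before, until a vertex of $X$ is found. A further test is available as long as
fewer than $\delta-1$ tests have been made. So the probability of failure is at
most $\Pr(Y<L)$, where $Y$ is binomial with parameters $\delta-1$ and $t$. Its
mean satisfies $\mu\ge t\delta/2\ge2L$, and Chebyshev's inequality gives
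$\Pr(Y<L)\le4/\mu\le8/(t\delta)$.
\end{proof}

\begin{lemma}\label{long}
Let $G$ be balanced with $d(G)\ge\ell+3$, where $\ell\ge3$, and let $z,y_1,y_2$
be distinct vertices. Then $G-\{y_1,y_2\}$ contains a path on $\ell$ vertices
starting at $z$.
\end{lemma}

\begin{proof}
Let $U$ be the vertex set of the component of $z$ in $G-\{y_1,y_2\}$. By
Observation 2, this component has at least
$d(G)|U|/2-2|U|\ge(\ell-1)|U|/2$ edges. By Theorem~\ref{EG}(2), it contains a
cycle with at least $\ell$ vertices. Follow a shortest path from $z$ to this
cycle and continue around the cycle.
\end{proof}

\section{Proof of Theorem~\ref{main} and Corollaries}

In this section $F$ is a linear forest, so $T$ is a path $z_0z_1\ldots z_{N-1}$.
Put $\eps_i=\eps(z_iz_{i+1})$, and let $R_i$ be the path $z_0\ldots z_i$ rooted
at $z_i$. When $X$ is understood, we write $A_i(v)=A_{R_i}(v,X)$.

The sets $A_i(v)$ have at most $k$ elements, so on average they cannot grow much
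in each step. We find three consecutive steps in which they are nearly
translates of one another along most edges. This yields either a zero-sum copy
of $F$ or a dense subgraph whose weights lie in a coset of a proper subgroup.

\begin{definition}\label{good}
Let $X\subseteq V(G)$, $0\le j\le N-4$, and let $\kappa\ge0$ be an integer. An
edge $uv$ is \emph{$\kappa$-good} if the following hold.

(a) $u,v\notin X$, and both $A_j(u)$ and $A_j(v)$ are nonempty.

(b) For $i\in\{j,j+1,j+2\}$ and $(x,y)\in\{(u,v),(v,u)\}$,
$$\eps_iw(uv)+A_i(x)\subseteq A_{i+1}(y)\quad\text{and}\quad
|A_{i+1}(y)|\le|A_i(x)|+\kappa.$$
\end{definition}

\begin{lemma}\label{structure}
Let $k\ge2$ and let $G$ be a $\Z_k$-weighted graph with minimum degree $\delta$.
Let $L\le N-1$ be a positive multiple of $3$, and let $0<q\le\frac12$ satisfy
$q\delta\ge4L$. Then for every $\kappa$ there are $X\subseteq V(G)$ and
$0\le j\le L-3$ such that the proportion of edges which are not $\kappa$-good is
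at most
$$4q+\frac{14k}{q\delta}+\frac{9k}{(\kappa+1)L}.$$
\end{lemma}

\begin{proof}
Let $t$ be uniform on $[q,2q]$ and let $X$ be $t$-random. Independently, let $j$
be uniform on $\{0,3,\ldots,L-3\}$. By Lemma~\ref{greedy}, an edge violates (a)
with probability at most $4q+16/(q\delta)$.

For $0\le i<L$ and an ordered pair $(x,y)$ of adjacent vertices of $G-X$, put
\begin{align*}
\alpha_i(x,y)&=\bigl|(\eps_iw(xy)+A_i(x))\setminus A_{i+1}(y)\bigr|,\\
\beta_i(x,y)&=\bigl|A_{i+1}(y)\setminus(\eps_iw(xy)+A_i(x))\bigr|.
\end{align*}
Let $\alpha_i$ and $\beta_i$ be the sums of these numbers over all such pairs.
Since $x,y\notin X$, Observation 5 gives
$\alpha_i(x,y)\le\partial_x\phi(X)$ for the function
$\phi=|A_{R_{i+1}}(y,\cdot)|$. Applying Lemma~\ref{russo} for each $y$, we obtain
\begin{equation}\label{alpha}
\E\alpha_i\le\frac{k\,v(G)}{q}\le\frac{2k\,e(G)}{q\delta}.
\end{equation}

Let $\sigma_i=\sum_{v\notin X}d_{G-X}(v)|A_i(v)|$, so that
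$0\le\sigma_i\le2k\,e(G)$. As
$\beta_i(x,y)-\alpha_i(x,y)=|A_{i+1}(y)|-|A_i(x)|$, we have
$\beta_i-\alpha_i=\sigma_{i+1}-\sigma_i$. Summing over $i$ and using
\eqref{alpha},
$$\sum_{i=0}^{L-1}\E\beta_i\le2k\,e(G)+\frac{2kL\,e(G)}{q\delta}\le3k\,e(G).$$
Hence $\E(\beta_j+\beta_{j+1}+\beta_{j+2})\le9k\,e(G)/L$.

An edge of $G-X$ which violates (b) contributes at least $1$ to
$\alpha_j+\alpha_{j+1}+\alpha_{j+2}$, or at least $\kappa+1$ to
$\beta_j+\beta_{j+1}+\beta_{j+2}$. Therefore the expected proportion of edges
which are not $\kappa$-good is at most
$$4q+\frac{16+6k}{q\delta}+\frac{9k}{(\kappa+1)L}.$$
Since $16+6k\le14k$, the lemma follows.
\end{proof}

We first treat the case where $k$ is small compared with $m$.

\begin{lemma}\label{small}
Let $k\le10^{-6}m$. Then every $\Z_k$-weighted graph $G$ with
$d(G)\ge N+500\sqrt{km}$ contains a zero-sum copy of $F$.
\end{lemma}

\begin{proof}
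We use induction on $k$. For $k=1$, the lemma follows from
Theorem~\ref{EG}(1). Let $k\ge2$, and put $\eta=\sqrt{k/m}\le10^{-3}$ and
$r=\sqrt{km}$. Then $r=\eta m=k/\eta\ge2000$. A proper subgroup of $\Z_k$ has
order at most $k/2$, and $500/\sqrt2<370$. So by Observation 1 and the induction
hypothesis, we may assume the following.

\medskip
\noindent$(*)$ {\it No subgraph of average degree at least $N+370r$ has all its
weights in one coset of a proper subgroup.}
\medskip

By Observation 2, we may also assume that $G$ has minimum degree
$\delta\ge m/2$. Apply Lemma~\ref{structure} with $\kappa=0$, $q=10\eta$, and the
multiple $L$ of $3$ in $[r,r+3)$. This is allowed since $L\le m$ and
$q\delta\ge5r\ge4L$. The proportion of edges which are not $0$-good is at most
$40\eta+\frac{14}{5}\eta+9\eta<52\eta$. Thus the graph of $0$-good edges has a
component $G_1$ with
$$d(G_1)\ge(1-52\eta)(N+500r)\ge N+500r-104r-26r=N+370r.$$
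Note that $V(G_1)\cap X=\emptyset$. For every edge $xy$ of $G_1$ we have
\begin{equation}\label{equal}
A_{i+1}(y)=\eps_iw(xy)+A_i(x)\qquad(i=j,j+1,j+2).
\end{equation}

\noindent{\bf Claim.} {\it For every $x\in V(G_1)$, the set $A_j(x)$ contains a
coset of $2\Z_k$.}

\smallskip
If $xy\in E(G_1)$, then by \eqref{equal}, $A_{j+1}(y)$ is a translate of $A_j(x)$
and $A_{j+1}(x)$ is a translate of $A_j(y)$. Since $G_1$ is connected, the
subgroup $H=\St(A_j(x))\cap\St(A_{j+1}(x))$ does not depend on $x\in V(G_1)$.
Applying \eqref{equal} in both directions along an edge $e$ of $G_1$ at $x$, we
get
$$A_{i+2}(x)=(\eps_i+\eps_{i+1})w(e)+A_i(x)\qquad(i=j,j+1).$$
The left side does not depend on $e$. So by \eqref{eps},
$2(w(e)-w(e'))\in H$ for any two adjacent edges $e,e'$ of $G_1$. Hence all
weights of $G_1$ lie in one coset of the subgroup $\{g:2g\in H\}$. By $(*)$, this
subgroup is $\Z_k$, that is, $2\Z_k\subseteq H$. As $A_j(x)$ is nonempty, the
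Claim follows.

\medskip
Let $G_2$ be a balanced subgraph of $G_1$ with $d(G_2)\ge N+370r$. It has two
distinct edges $zy_1,zy_2$ such that
\begin{equation}\label{parity}
\{w(zy_1),w(zy_2)\}+2\Z_k=\Z_k.
\end{equation}
Indeed, if $k$ is odd, any two adjacent edges will do. If $k$ is even, then by
$(*)$ both parities occur among the weights of the connected graph $G_2$.

By Lemma~\ref{long}, $G_2-\{y_1,y_2\}$ contains a path
$v_jv_{j+1}\ldots v_{N-2}$ with $v_{N-2}=z$. Map $z_i$ to $v_i$ for
$j\le i\le N-2$, and map $z_{N-1}$ to $y_1$ or $y_2$. All these vertices lie
outside $X$, so any embedding of $R_j$ used in the definition of $A_j(v_j)$
completes an embedding of $T$. Since $\eps_{N-2}=1$, the resulting copies of $F$
attain every weight in
$$A_j(v_j)+\sum_{i=j}^{N-3}\eps_iw(v_iv_{i+1})+\{w(zy_1),w(zy_2)\}.$$
By the Claim and \eqref{parity}, this set is $\Z_k$.
\end{proof}

When $k$ is comparable with $m$, we cannot take $\kappa=0$. In this range we can
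afford to lose a constant factor.

\begin{lemma}\label{descent}
Let $k\ge2$, and let $G$ be a $\Z_k$-weighted graph with $d(G)\ge10^5m$ and no
zero-sum copy of $F$. Then $G$ has a subgraph of average degree at least
$10^{-5}d(G)$ whose weights lie in one coset of a proper subgroup of $\Z_k$.
\end{lemma}

\begin{proof}
If $m=2$, use Observation 3 with the weights as labels. So let $m\ge3$. By
Observation 2, we may assume that $G$ has minimum degree at least $d/2$, where
$d=d(G)$. Apply Lemma~\ref{structure} with $\kappa=100$, $q=1/40$, and a multiple
$L$ of $3$ in $[m/2,m]$. Since $k\le m$, at least half of the edges are
$\kappa$-good. By Observation 2, some of them form a graph $G_1$ with
$d(G_1)\ge d/2$ and minimum degree at least $N$. We have
\begin{equation}\label{proper}
A_i(x)\ne\Z_k\qquad\text{for } x\in V(G_1),\ i\le L.
\end{equation}
Otherwise, embed $z_i\ldots z_{N-1}$ greedily in $G_1$, starting at $x$. This
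path avoids $X$, and so it can be completed through $X$ to give a zero-sum copy
of $F$.

Let $G_2$ be a bipartite subgraph of $G_1$ with parts $U_0,U_1$, with no isolated
vertices and with $d(G_2)\ge d/4$. For $a\in\{0,1\}$, let
$\lambda_a=\eps_{j+a}+\eps_{j+a+1}\in\{1,2\}$. For $x\in U_a$, put
$$B_x=A_{j+a}(x),\quad S_x=\{\lambda_aw(xy):xy\in E(G_2)\},\quad
D_x=B_x+S_x,\quad H_x=\St(D_x).$$
By Definition~\ref{good}, $B_x$ is nonempty. Using (b) in both directions along
each edge at $x$, we get
$$D_x\subseteq A_{j+a+2}(x)\quad\text{and}\quad
|A_{j+a+2}(x)|\le|B_x|+2\kappa.$$
So $H_x$ is a proper subgroup by \eqref{proper}, and Theorem~\ref{Kneser} gives
\begin{equation}\label{few}
|S_x+H_x|\le|H_x|+2\kappa.
\end{equation}
Call $x$ \emph{periodic} if $|H_x|>18\kappa$.

\medskip
\noindent{\bf Claim.} {\it If $x$ and $y$ are periodic and have distance at most
$2$ in $G_2$, then $H_x=H_y$.}

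\smallskip
The function $\rho(A,B)=\min_g|A\triangle(B+g)|$ is symmetric and satisfies the
triangle inequality. We have $\rho(B_u,D_u)\le2\kappa$ for every vertex $u$, and
$\rho(B_u,B_v)\le\kappa$ for every edge $uv$ of $G_2$, by (b) with $i=j$. Thus
$\rho(D_x,D_y)\le6\kappa$. By Observation 4, $D_x$ is a translate of $D_y$. This
proves the Claim.

\medskip
For $e\in E(G_2)$, let $H(e)=H_x$ if $e$ has a periodic end $x$, and let
$H(e)=\{0\}$ otherwise. By the Claim, this is well defined. Label $e$ by the
coset $w(e)+H(e)$. We count the labels at a vertex $x\in U_a$, using the fact
that an equation $\lambda_ag=c$ has at most two solutions in a cyclic group.

{\bf Case 1.} $x$ is periodic. By \eqref{few}, $S_x$ lies in one coset of $H_x$.
Since $\Z_k/H_x$ is cyclic, at most two labels occur at $x$.

{\bf Case 2.} $x$ is not periodic. By \eqref{few}, $|S_x|\le20\kappa$, so at most
$40\kappa$ weights occur at $x$. By the Claim, $H(e)$ takes at most two values on
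the edges at $x$. So at most $80\kappa$ labels occur at $x$.

By Observation 3, the edges with some one label form a graph of average degree
at least $d/(320\kappa)\ge10^{-5}d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $C=10^{108}$. By Lemma~\ref{small}, we may assume that $k>10^{-6}m$, and
then $d(G)\ge10^{105}m$. Suppose that $G$ has no zero-sum copy of $F$. Apply
Lemma~\ref{descent} and Observation 1 repeatedly, until the order $k'$ of the
group satisfies $k'=1$ or $k'\le10^{-6}m$. Each step at least halves the order,
and $2^{20}>10^6$. So there are at most $20$ steps, and the average degree stays
at least $10^5m$. The last graph contains a zero-sum copy of $F$, by
Observation 2 if $k'=1$ and by Lemma~\ref{small} otherwise. This is a
contradiction.
\end{proof}

\begin{corollary}\label{forests}
Let $F=P_{\ell_1}\cup\cdots\cup P_{\ell_s}$ have $m$ edges, let $k$ divide $m$,
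and put $a=\sum_{i=1}^s\lfloor\ell_i/2\rfloor+\lceil k/2\rceil-2$. Then for
$n\ge a$,
$$a(n-a)\le ex(n,F,\Z_k)\le
\frac12\Bigl(\sum_{i=1}^s\ell_i+C\sqrt{km}\Bigr)n.$$
In particular, $ex(n,F,\Z_k)=\Theta(mn)$ for $m\ge3$ and $n\ge3m$, with absolute
implied constants.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{main}. In $K_{a,n-a}$, mark
$\lceil k/2\rceil-1$ vertices of the part of size $a$. Give weight $1$ to the
edges at marked vertices and weight $0$ to all other edges. A copy of $F$ has at
least $\sum_i\lfloor\ell_i/2\rfloor$ vertices in this part, so it contains a
marked vertex. Hence it has between $1$ and $2(\lceil k/2\rceil-1)\le k-1$ edges
of weight $1$, and it is not zero-sum. The last statement follows from
$m/2-1\le a\le3m/2$.
\end{proof}

Taking disjoint unions shows that $ex(n,P_{m+1},\Z_k)$ is superadditive in $n$.
So the limit $c(m,k)=\lim_{n\to\infty}2\,ex(n,P_{m+1},\Z_k)/n$ exists. For the
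ordinary Tur\'an number it is $c(m,1)=m-1$. Corollary~\ref{forests} gives the
following.

\begin{corollary}\label{paths}
If $k$ divides $m$, then
$$m+k-4\le c(m,k)\le m+1+C\sqrt{km}.$$
Hence, as $m\to\infty$, we have $c(m,k)/c(m,1)\to1$ if and only if $k/m\to0$.
\end{corollary}

\section{Proof of Theorem~\ref{prime}}

In this section $F$ is an arbitrary forest and $k=p$ is a prime. By a
\emph{rainbow star} we mean a star with five edges of distinct weights. We show
that many edge-disjoint rainbow stars force copies of $F$ of every weight. The
recursion over rooted subtrees in Facts 1 and 2 below is adapted from the proof
of the Erd\H{o}s--S\'os conjecture \cite{RS,Wood}. Facts 3 and 4 make the sets of
sums grow.

\begin{lemma}\label{stars}
Let $J$ be a $\Z_p$-weighted bipartite graph of order $n$ with parts $U_0,U_1$.
Suppose that $E(J)$ is partitioned into rainbow stars with centres in $U_0$, and
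that $e(J)>100Nn$. Then $J$ contains a zero-sum copy of $F$.
\end{lemma}

\begin{proof}
Since a rainbow star exists, $p\ge5$. At least half of the vertices of $T$ have
degree at most $2$. Name the colour classes $Z_0,Z_1$ of $T$ so that at least
$N/4$ such vertices lie in $Z_1$, and call these vertices of $Z_1$ \emph{thin}.

All embeddings below are into $J$. Let $t$ be uniform on $[0,\frac12]$ and let
$X$ be a $t$-random subset of $V(J)$. For an integer $s\ge1$, write
$\langle s\rangle=\min\{s,p\}$. If $R$ is a subtree of $T$ with root in $Z_a$, put
$$b(R,s)=\sum_{v\in U_a}d_J(v)\Pr\bigl(|A_R(v,X)|<\langle s\rangle\bigr).$$
As in Observation 5, $R^+$ and $R^{++}$ denote subtrees of $T$ obtained from $R$
by adding a new root once and twice, respectively.

\medskip
\noindent{\bf Fact 1.} $b(R^+,s)\le b(R,s)+2n$.

\smallskip
For $u\in U_a$, let $\phi_u$ be the indicator of
$|A_R(u,\cdot)|\ge\langle s\rangle$. For $v\in U_{1-a}$, let $\phi_v$ be the
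indicator of $|A_{R^+}(v,\cdot)|\ge\langle s\rangle$. Let $uv$ be an edge with
$\phi_v(X)=0$. By Observation 5, either $\phi_u(X)=0$, or $v$ is pivotal for
$\phi_u$, or $u$ is pivotal for $\phi_v$. By Lemma~\ref{russo}, each of these $n$
functions has at most $2$ pivotal vertices in expectation. Summing over the edges
proves Fact 1.

\medskip
\noindent{\bf Fact 2.} If $R_1$ and $R_2$ have the same root and no other common
vertex, then $b(R_1\cup R_2,s_1+s_2-1)\le b(R_1,s_1)+b(R_2,s_2)$.

\smallskip
Give the vertices $u$ of $J$ independent uniform labels $t_u\in[0,1]$, and let
$X_t=\{u:t_u\le t\}$. Fix a vertex $v$. Let $\tau(R,s)$ be the least $t\le\frac12$
with $|A_R(v,X_t)|\ge\langle s\rangle$, or $\frac12$ if there is no such $t$. Then
\begin{equation}\label{tau}
\Pr\bigl(|A_R(v,X)|<\langle s\rangle\bigr)=2\,\E\tau(R,s).
\end{equation}
Put $\tau_1=\tau(R_1,s_1)$, and for $0\le t\le\frac12$ let
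$$X'_t=\{u:\tau_1<t_u\le\tau_1+t\},\qquad
X''_t=\{u:\tfrac12<t_u\le\tfrac12+t\}.$$
Given $\tau_1$, the set $X_{\tau_1}$ and its labels, the remaining labels are
independent and uniform on $(\tau_1,1]$. So the processes $(X'_t)$ and $(X''_t)$
have the same conditional distribution. Hence $(X'_t)$ has the same unconditional
distribution as $(X''_t)$, which is that of $(X_t)_{t\le1/2}$.

Define $\tau_2$ in the same way as $\tau(R_2,s_2)$, with $X'_t$ in place of $X_t$.
Then $\E\tau_2=\E\tau(R_2,s_2)$. Suppose that $\tau_1+\tau_2<\frac12$. Since
$X_{\tau_1}$ and $X'_{\tau_2}$ are disjoint,
$$A_{R_1}(v,X_{\tau_1})+A_{R_2}(v,X'_{\tau_2})\subseteq
A_{R_1\cup R_2}(v,X_{\tau_1+\tau_2}).$$
By the Cauchy--Davenport inequality, the left side has at least
$\langle s_1+s_2-1\rangle$ elements. Thus
$\tau(R_1\cup R_2,s_1+s_2-1)\le\tau_1+\tau_2$, and this is also true when
$\tau_1+\tau_2\ge\frac12$. Fact 2 now follows from \eqref{tau}.

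\medskip
\noindent{\bf Fact 3.} If $R$ is a single edge $e$ with $\eps(e)=1$ and with root
in $Z_0$, then $b(R,5)\le50n$.

\smallskip
Suppose that $v\in U_0$ and $|A_R(v,X)|<5$. Each of the $d_J(v)/5$ stars at $v$
has an edge $vu$ whose weight is not in $A_R(v,X)$. Then $u$ is pivotal for
$\min\{|A_R(v,\cdot)|,5\}$. By Lemma~\ref{russo}, this function has at most $10$
pivotal vertices in expectation. So $v$ contributes at most $50$ to $b(R,5)$.

\medskip
\noindent{\bf Fact 4.} If the root of $R$ is in $Z_0$, then
$b(R^{++},s+4)\le b(R,s)+100n$.

\smallskip
For $A\subseteq\Z_p$, let
$\phi(A)=\min\{\max\{|A|,\langle s\rangle-1\},\langle s+4\rangle\}$. Its values lie
in an interval of length $5$. Call an edge $vu$ with $v\in U_0$
\emph{exceptional} if $u$ is pivotal for $\phi(A_R(v,\cdot))$ or for
$\phi(A_{R^{++}}(v,\cdot))$, or if $v$ is pivotal for $\phi(A_{R^+}(u,\cdot))$. By
Lemma~\ref{russo}, the expected number of exceptional edges is at most
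$10(2|U_0|+|U_1|)\le20n$.

Suppose that $v\in U_0$ satisfies
\begin{equation}\label{stuck}
|A_R(v,X)|\ge\langle s\rangle\quad\text{and}\quad
|A_{R^{++}}(v,X)|<\langle s+4\rangle,
\end{equation}
and let $vu$ be an edge which is not exceptional. Consider the following six
sets, read row by row:
$$\begin{array}{ll}
A_R(v,X),&A_R(v,X\setminus\{u\}),\\[2pt]
A_{R^+}(u,X\cup\{v\}),&A_{R^+}(u,X\setminus\{v\}),\\[2pt]
A_{R^{++}}(v,X\cup\{u\}),\quad&A_{R^{++}}(v,X).
\end{array}$$
The two sets in each row are nested and have the same value of $\phi$. By
Observation 5, the third set contains a translate of the second, and the fifth
contains a translate of the fourth. So $\phi$ is nondecreasing along the list. By
\eqref{stuck}, all six values lie in $[\langle s\rangle,\langle s+4\rangle-1]$,
and hence they are the sizes of the sets. Therefore the two sets in each row are
equal, and Observation 5 gives
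$$\lambda w(vu)+A_R(v,X)\subseteq A_{R^{++}}(v,X).$$
Here $\lambda\in\{1,2\}$ is the sum of $\eps$ over the two new edges.

If some star at $v$ had no exceptional edge, this inclusion would hold for five
distinct values of $\lambda w(vu)$. The Cauchy--Davenport inequality would then
contradict \eqref{stuck}. So every $v$ satisfying \eqref{stuck} is incident with
at least $d_J(v)/5$ exceptional edges. This proves Fact 4.

\medskip
Root $T$ at a vertex of $Z_0$. For a vertex $x$, let $T_x$ be the subtree formed
by $x$ and its descendants, rooted at $x$, and let $T_x^+$ be obtained by adding
the parent of $x$ as the new root. Let $g(R)$ be the number of thin vertices in
$R$. We prove
\begin{equation}\label{induct}
b\bigl(R,1+4g(R)\bigr)\le100n\,e(R)
\end{equation}
for $R=T_x$ with $x\in Z_0$ and for $R=T_y^+$ with $y\in Z_1$, working from the
leaves to the root.

If $x\in Z_0$ has no child, then both sides are $0$. Otherwise $T_x$ is the union
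of the trees $T_y^+$ over the children $y$ of $x$, and Fact 2 applies. Now let
$y\in Z_1$. If $y$ has no child, use Fact 3 and \eqref{eps}. If $y$ has exactly
one child $x$, then $T_y^+=T_x^{++}$, and Fact 4 applies. If $y$ has at least two
children, then it is not thin. In this case apply Fact 1 to $T_x$ for each child
$x$, combine the trees $T_x^+$ by Fact 2, and apply Fact 1 once more. This proves
\eqref{induct}.

Since $1+4g(T)>N>p$, we obtain $b(T,p)\le100Nn<e(J)=\sum_{v\in U_0}d_J(v)$. Hence
$A_T(v,X)=\Z_p$ for some $v$ and $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
Let $n=v(G)$. Then $e(G)\ge15000mn\ge7500Nn$. Take a maximal family of
edge-disjoint rainbow stars in $G$.

{\bf Case 1.} The family has at least $1300Nn$ stars. Put each vertex into $U_0$
or $U_1$ independently with probability $\frac12$. With probability $\frac1{64}$,
a given star has its centre in $U_0$ and its leaves in $U_1$. So for some
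partition, these stars form a bipartite graph with at least
$\frac5{64}\cdot1300Nn>100Nn$ edges. Now apply Lemma~\ref{stars}.

{\bf Case 2.} The family has fewer than $1300Nn$ stars. Delete their edges. More
than $1000Nn$ edges remain, and by maximality at most four weights occur at each
vertex. By Observation 3, there is a subgraph of average degree at least $2N$ all
of whose edges have the same weight. By Observation 2 it contains a copy of $F$,
and this copy is zero-sum.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} determines the order of magnitude of the zero-sum Tur\'an
numbers of linear forests for all moduli, and Theorem~\ref{prime} does so for
trees and prime moduli. Two questions remain open. For general trees and
composite $k$, we have not proved the bound $O(mn)$. For paths,
Corollary~\ref{paths} only places the second term between the orders $k$ and
$\sqrt{km}$. The following zero-sum form of the Erd\H{o}s--S\'os theorem would
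answer both.

\begin{conjecture}
There is an absolute constant $C$ such that for every tree $T$ with $m$ edges and
every divisor $k$ of $m$,
$$ex(n,T,\Z_k)\le\tfrac12(m+Ck)n.$$
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BD1} A. Bialostocki and P. Dierker, Zero sum Ramsey theorems,
\emph{Congr. Numer.} {\bf 70} (1990) 119--130.

\bibitem{BD2} A. Bialostocki and P. Dierker, On the Erd\H{o}s--Ginzburg--Ziv
theorem and the Ramsey numbers for stars and matchings, \emph{Discrete Math.}
{\bf 110} (1992) 1--8.

\bibitem{Caro92} Y. Caro, On zero-sum Tur\'an problems of Bialostocki and
Dierker, \emph{J. Austral. Math. Soc. Ser. A} {\bf 53} (1992) 402--407.

\bibitem{Caro96} Y. Caro, Zero-sum problems --- a survey, \emph{Discrete Math.}
{\bf 152} (1996) 93--113.

\bibitem{CD} L. Colucci and M. D'Emidio, A linear upper bound on the zero-sum
Ramsey number of forests in $\Z_p$, preprint (2025).

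\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs,
\emph{Acta Math. Acad. Sci. Hungar.} {\bf 10} (1959) 337--356.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, Theorem in the additive
number theory, \emph{Bull. Res. Council Israel} {\bf 10F} (1961) 41--43.

\bibitem{KLMS} J. Katz, X. Lian, A. Malekshahian and A. Shapiro, A linear upper
bound for zero-sum Ramsey numbers of bounded degree graphs, preprint (2025).

\bibitem{Kneser} M. Kneser, Absch\"atzung der asymptotischen Dichte von
Summenmengen, \emph{Math. Z.} {\bf 58} (1953) 459--484.

\bibitem{Margulis} G. A. Margulis, Probabilistic characteristics of graphs with
large connectivity, \emph{Problemy Peredachi Informatsii} {\bf 10} (1974)
101--108.

\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os
Conjecture, arXiv:2609.15893 (2026).

\bibitem{Russo} L. Russo, On the critical percolation probabilities,
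\emph{Z. Wahrsch. Verw. Gebiete} {\bf 56} (1981) 229--237.

\bibitem{Wood} D. R. Wood, The Erd\H{o}s--S\'os Theorem, arXiv:2609.17877 (2026).

\end{thebibliography}
\end{document}
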